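\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fractional micropolar equations]{Global regularity of the planar micropolar equations with weak fractional dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global regularity, for data of any size, of the two dimensional micropolar equations with dissipation $(-\Delta)^{\alpha}$ in the velocity and $(-\Delta)^{\beta}$ in the microrotation, whenever $\min\{\alpha,\beta\}>1-\beta^2$. A further range is obtained for $\alpha\geq 2/3$. For equal exponents this lowers the known threshold from $3/4$ to $(\sqrt5-1)/2$. The proof integrates a pointwise lower bound for the fractional dissipation against a solution of the dual equation.
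\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The purpose of this paper is to enlarge the range of fractional dissipation for which planar micropolar flows are known to stay smooth. There are two ingredients. One is a pointwise lower bound, of the type introduced by Constantin and Vicol \cite{CV}, for the remainder in the C\'ordoba--C\'ordoba inequality \cite{CC}. The other is a representation of the vorticity as an average against a probability density whose entropy production depends only logarithmically on the drift.

\subsection{Global regularity of the fractional micropolar equations}

Let $\Lambda=(-\Delta)^{1/2}$, $0<\alpha,\beta<1$ and $\nu,\gamma,\kappa>0$. The fractional version of Eringen's model \cite{Er} in $\R^2$ is
\begin{equation}\label{eq:MP}
\begin{cases}
u_t+u\cdot\nabla u+\nu\Lambda^{2\alpha}u+\nabla p=2\kappa(\partial_2w,-\partial_1w),\\
w_t+u\cdot\nabla w+\gamma\Lambda^{2\beta}w+4\kappa w=2\kappa\omega,\\
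\operatorname{div}u=0,\qquad (u,w)(0)=(u_0,w_0).
\end{cases}
\end{equation}
Here $w$ is the microrotation. The vorticity $\omega=\partial_1u_2-\partial_2u_1$ satisfies
\begin{equation}\label{eq:vort}
\omega_t+u\cdot\nabla\omega+\nu\Lambda^{2\alpha}\omega=-2\kappa\Delta w .
\end{equation}
So $\omega$ is forced by two derivatives of a function which is not even known to be bounded. If $\alpha+\beta<1$, the linearization at rest has unbounded growth rates. The problem is to decide global regularity for $\alpha+\beta\geq1$.

The endpoints $(\alpha,\beta)=(1,0)$ and $(0,1)$ were settled by Dong and Zhang \cite{DZ} and by Dong, Li and Wu \cite{DLW}. When the dissipation is shared between the equations, the best published result we know is that of Dong, Wu, Xu and Ye \cite{DWXY}. They divide the range of $\alpha$ into five intervals. On the first four, whose right endpoints are $1/6$, $3/4$, $7/8$ and $39/40$, their thresholds for $\beta$ are
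\[
1-2\alpha^2,\qquad 1-\frac{\alpha}{3},\qquad \frac32-\alpha,\qquad 5(1-\alpha).
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that
\begin{equation}\label{eq:H1}
\min\{\alpha,\beta\}>1-\beta^2 .
\end{equation}
Let $r>2$ and $(u_0,w_0)\in H^r(\R^2)$ with $\operatorname{div}u_0=0$. Then \eqref{eq:MP} has a unique solution in $C([0,\infty);H^r)$, and this solution is smooth for $t>0$.
\end{theorem}

When the viscosity is strong, a shorter argument allows smaller values of $\beta$.

\begin{theorem}\label{thm:second}
The same conclusion holds if $\alpha\geq 2/3$ and
\begin{equation}\label{eq:H2}
\chi:=\frac{2\beta}{2-\alpha+\beta}>\max\Big\{\frac{1-\alpha}{\beta},\ \frac{(1-\alpha)(2+\alpha)}{2\alpha}\Big\}.
\end{equation}
\end{theorem}

There is no restriction on $\nu,\gamma,\kappa$ or on the size of the data. Together the two theorems strictly improve the thresholds above at every point of the four intervals. Some rounded values are:
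\[
\begin{array}{l|cccccc}
\alpha&0.1&0.25&0.5&0.65&0.75&0.875\\\hline
\text{earlier threshold for }\beta&0.980&0.917&0.833&0.783&0.750&0.625\\
\text{new threshold for }\beta&0.949&0.866&0.707&0.618&0.463&0.298
\end{array}
\]
Both hypotheses imply $\alpha+\beta>1$. We do not reach that whole range, so the problem is only partly solved here.

Both theorems come from one a priori estimate. Let $(u,w)$ be a solution on $[0,T^*)$, with $T^*<\infty$, which is continuous in time with values in every $H^k$. For $T<T^*$ put
\[
\Omega=e+\sup_{0\le t\leq T}\|\nabla u(t)\|_\infty,\qquad \ell=\log\Omega .
\]
The constants implicit in $\lesssim$ may depend on the parameters, the data and $T^*$, but never on $T$.

\begin{proposition}\label{prop:main}
Under the hypotheses of either theorem there is $\delta>0$ such that
\[
\sup_{0\le t\leq T}\|\omega(t)\|_\infty\lesssim\Omega^{1-\delta}.
\]
\end{proposition}

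The Appendix explains why this implies the theorems. It also shows, using only $\alpha+\beta>1$, that
\begin{gather}
\sup_{t\le T}\big(\|u\|_2^2+\|w\|_2^2\big)+\int_0^T\|\Lambda^{\alpha}u\|_2^2\,dt\lesssim1,\label{eq:energy}\\
\sup_{t\le T}\big(\|u\|_{H^5}+\|w\|_{H^5}\big)\lesssim\Omega^M\label{eq:poly}
\end{gather}
for a fixed $M\geq1$. We use these two bounds freely.

\subsection{The dual representation}

From now on $a=2\alpha$, $b=2\beta$ and $\T=\partial_t+u\cdot\nabla$. Fix $x_0\in\R^2$, $t_0\in(0,T]$, and a smooth probability density $K_*$ supported in the unit ball. Let $(c,\mu)$ be $(a,\nu)$ or $(b,\gamma)$. The \emph{dual density} associated with $(c,\mu)$ is the solution of the backward problem
\begin{equation}\label{eq:K}
\T K=\mu\Lambda^cK\quad\text{on }[0,t_0],\qquad K(x,t_0)=\Omega^{2M}K_*\big(\Omega^M(x-x_0)\big).
\end{equation}
It is a smooth probability density at each time. If $\T f+\mu\Lambda^cf=F$, then $\frac{d}{dt}\int Kf=\int KF$. Hence, if also $\|\nabla f(t_0)\|_\infty\lesssim\Omega^M$,
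\begin{equation}\label{eq:rep}
f(x_0,t_0)=\int K(t_1)f(t_1)\,dx+\int_{t_1}^{t_0}\!\!\int KF\,dx\,dt+O(1)
\end{equation}
for every $t_1\in[0,t_0]$.

We use \eqref{eq:rep} first to bound $w$ and then to bound $\omega$. In the second application $F$ is a multiple of $\Delta w$. We pay for its derivatives with the entropy production of $K$ and with the dissipation of $w$ weighted by $K$. The main step, Proposition \ref{prop:weighted}, shows that this weighted dissipation is much smaller than its pointwise size suggests.

The entropy and $L^2$ estimates for $K$ go back to Nash \cite{N}. Dual equations were used for regularity by Kiselev and Nazarov \cite{KN}, to obtain weighted dissipation bounds by Evans \cite{Ev}, and recently for anisotropic SQG in \cite{An}. Nonlinear lower bounds have been applied to the related Boussinesq system in \cite{CV,SWXY}.

\section{\textbf{Pointwise estimates}}

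Write $\delta_hf(x)=f(x+h)-f(x)$ and $\langle h\rangle=(1+|h|^2)^{1/2}$. For $0<c<2$ we have $\Lambda^cf=-C_c\,\mathrm{P.V.}\int\delta_hf\,|h|^{-2-c}dh$, and therefore (cf. \cite{CC,CV})
\begin{equation}\label{eq:CC}
2f\cdot\Lambda^cf=\Lambda^c|f|^2+D_c[f],\qquad D_c[f]=C_c\int\frac{|\delta_hf|^2}{|h|^{2+c}}\,dh .
\end{equation}
For a kernel $\psi$ put $\psi_N(h)=N^2\psi(Nh)$. Let $I=P_{\leq1}+\sum_{N\geq2}P_N$ be a Littlewood--Paley decomposition over dyadic $N$, and let $Q_N$ be a fattened block with $Q_NP_N=P_N$. Both $P_N$ and $Q_N$ are convolutions with kernels $\psi_N$, where $\psi$ is a real even Schwartz function with spectrum in $1/4\leq|\xi|\leq4$.

\begin{lemma}\label{lem:kernel}
Let $|\psi|\lesssim\langle h\rangle^{-4}$ and $N>0$. Let $K$ be a probability density and $E=D_c[\sqrt K]$. Then
\begin{align}
\int|\psi_N||\delta_hf|\,dh&\lesssim N^{-c/2}D_c[f]^{1/2},\label{eq:k1}\\
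\int|\psi_N||\delta_hK|\,dh&\lesssim N^{-c/2}(KE)^{1/2}+N^{-c}E,\label{eq:k2}\\
\int|\psi_N|\,\|\delta_hK\|_1\,dh&\lesssim N^{-c/2}\|E\|_1^{1/2}.\label{eq:k3}
\end{align}
\end{lemma}

\textsc{Proof of Lemma \ref{lem:kernel}:} Since $\int\psi_N^2|h|^{2+c}\,dh\lesssim N^{-c}$, the Cauchy--Schwarz inequality gives \eqref{eq:k1}. For \eqref{eq:k2}, combine \eqref{eq:k1} and $|\psi_N|\lesssim N^{-c}|h|^{-2-c}$ with
\begin{equation}\label{eq:sqrt}
|\delta_hK|\leq2\sqrt K\,|\delta_h\sqrt K|+|\delta_h\sqrt K|^2 .
\end{equation}
For \eqref{eq:k3}, use $\|\delta_hK\|_1\leq2\|\delta_h\sqrt K\|_2$ and Cauchy--Schwarz in $h$. \qed

\medskip
As $u$ is divergence free, the commutator of $u\cdot\nabla$ with $P_N=\psi_N*$ is
\begin{equation}\label{eq:comm}
[P_N,u\cdot\nabla]f=\int(\nabla\psi_N)(-h)\cdot\delta_hu\;\delta_hf\,dh,\qquad|\delta_hu|\leq\Omega|h|.
\end{equation}
The same holds for $Q_N$. The next lemma is the frequency localized maximum principle (cf. \cite{WZ,Li}).

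\begin{lemma}\label{lem:decay}
Suppose that $\T g+\mu\Lambda^cg+\kappa'g=F$, where $\kappa'\geq0$ is a constant, and that $g(t)$ has spectrum in $|\xi|\geq N/4$ for all $t$. There is $c_0=c_0(c)>0$ such that, for $p=1$ and $p=\infty$,
\[
\|g(t)\|_p\leq e^{-c_0\mu N^ct}\|g(0)\|_p+\int_0^te^{-c_0\mu N^c(t-t')}\|F(t')\|_p\,dt' .
\]
\end{lemma}

\textsc{Proof of Lemma \ref{lem:decay}:} Take an even Schwartz function $\varphi\geq0$ with integral one and spectrum in $|\xi|\leq1/8$. Then $\varphi_N*g=0$, so
\[
\Lambda^cg=c_0N^cg-\mathrm{P.V.}\int\delta_hg\,\big(C_c|h|^{-2-c}-c_0N^c\varphi_N(h)\big)\,dh .
\]
For small $c_0$ the kernel in parentheses is even and nonnegative. Together with the transport, it generates an evolution which contracts $L^1$ and $L^\infty$. \qed

\medskip
Unless a time is specified, $L^\infty$ and H\"older norms below include the supremum over $[0,T]$.

\begin{lemma}\label{lem:holder}
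Let $f$ be a smooth solution of $\T f+\mu\Lambda^cf+\kappa'f=F$, and let $0<s<1$ and $L=\Omega^{1/c}$. Then, uniformly in $\kappa'\geq0$,
\[
\|f\|_{C^s}\lesssim\|f(0)\|_{C^s}+L^s\|f\|_\infty+\sup_{N\geq L}N^{s-c}\|P_NF\|_\infty .
\]
\end{lemma}

\textsc{Proof of Lemma \ref{lem:holder}:} By \eqref{eq:comm} and Lemma \ref{lem:decay},
\[
N^s\|P_Nf\|_\infty\lesssim\|f(0)\|_{C^s}+N^{s-c}\|P_NF\|_\infty+N^{-c}\Omega\|f\|_{C^s}.
\]
We use this for $N\geq AL$, where $A$ is a large constant. For $N<AL$ we use $\|P_Nf\|_\infty\lesssim\|f\|_\infty$. Since $\|f\|_{C^s}$ is equivalent to $\|f\|_\infty+\sup_NN^s\|P_Nf\|_\infty$, the last term can be absorbed. \qed

\section{\textbf{Nonlinear lower bounds}}

The inequality of Constantin and Vicol \cite{CV} bounds $D_b[\nabla f]$ from below in terms of $|\nabla f|$ and $\|f\|_\infty$. We need a version in which $D_b[f]$, evaluated at the same point, takes the place of $\|f\|_\infty$.

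\begin{proposition}\label{prop:lower}
Let $f$ be smooth and bounded with bounded derivatives. For $0<r\leq1$ put $G_r=D_b[f]+r^2D_b[\nabla f]$. Then, pointwise,
\begin{align}
|\nabla f|^2&\lesssim r^{b-2}G_r,\label{eq:l1}\\
|\Lambda^bf|^2&\lesssim r^{-b}G_r,\label{eq:l2}\\
\int_{|h|\leq1}\frac{|\delta_hf|^2}{|h|^{2+a}}\,dh&\lesssim r^{-|a-b|}G_r.\label{eq:l3}
\end{align}
\end{proposition}

\textsc{Proof of Proposition \ref{prop:lower}:} Let $R(h)=\delta_hf-h\cdot\nabla f$. We have $|R(h)|^2\leq|h|^2\int_0^1|\delta_{sh}\nabla f|^2ds$, so a change of scale gives
\[
\int\frac{|R(h)|^2}{|h|^{4+b}}\,dh\lesssim D_b[\nabla f].
\]
Integrating $|h\cdot\nabla f|^2\leq2|\delta_hf|^2+2|R(h)|^2$ over $r\leq|h|\leq2r$ yields \eqref{eq:l1}. Next,
\[
|\Lambda^bf|\lesssim\int_{|h|<r}\frac{|R(h)|}{|h|^{2+b}}\,dh+\int_{|h|\geq r}\frac{|\delta_hf|}{|h|^{2+b}}\,dh,
\]
and Cauchy--Schwarz yields \eqref{eq:l2}.

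In \eqref{eq:l3}, the region $|h|<r$ contributes at most a constant times
\[
r^{2-a}|\nabla f|^2+r^{2+b-a}D_b[\nabla f]\lesssim r^{b-a}G_r.
\]
The region $r\leq|h|\leq1$ contributes at most a constant times $\max\{1,r^{b-a}\}D_b[f]$. \qed

\medskip
We turn to the dual density. For $S>0$ let
\[
I_S=\{t\in[0,t_0]:S\leq t_0-t\leq2S\}.
\]

\begin{lemma}\label{lem:nash}
The solution of \eqref{eq:K} satisfies
\[
\int_{I_S}\|\Lambda^{c/2}K\|_2^2\,dt\lesssim S^{-2/c},\qquad\int_0^{t_0}\!\!\int D_c[\sqrt K]\,dx\,dt\lesssim\ell .
\]
\end{lemma}

\textsc{Proof of Lemma \ref{lem:nash}:} Since $\|K\|_1=1$, Nash's inequality gives
\[
\frac{d}{dt}\|K\|_2^2=2\mu\|\Lambda^{c/2}K\|_2^2\gtrsim\|K\|_2^{2+c}.
\]
Hence $\|K(t)\|_2^2\lesssim(t_0-t)^{-2/c}$, and the first bound follows.

For the second, let $0<\eta<1$ and $\Phi(y)=y\log(1+y/\eta)$. Because $\Phi''(y)\geq1/(y+\eta)$,
\[
\frac{d}{dt}\int\Phi(K)=\mu\int\Phi'(K)\Lambda^cK\gtrsim\int D_c\big[\sqrt{K+\eta}\big].
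\]
By conservation of mass and $\|K(t_0)\|_\infty\lesssim\Omega^{2M}$,
\[
\int\Phi(K(t_0))-\int\Phi(K(0))\leq C\ell-\int K(0)\log K(0).
\]
The relative entropy with respect to the probability density proportional to $\langle x-x_0\rangle^{-3}$ is nonnegative. Therefore
\[
-\int K\log K\leq C+3\int K\log\langle x-x_0\rangle .
\]
The function $\phi=\langle x-x_0\rangle^{c/2}$ satisfies $|\nabla\phi|+|\Lambda^c\phi|\lesssim1$. Testing \eqref{eq:K} with truncations of $\phi$ gives $\int K\phi\lesssim1+\|u\|_\infty\lesssim\Omega$. By Jensen's inequality, $\int K\log\langle x-x_0\rangle\lesssim\ell$. We conclude by letting $\eta\to0$ and using Fatou's lemma. \qed

\medskip
The next statement is an averaged form of the nonlinear maximum principle. It says that the dissipation acts at rate $\Omega^{c/2}$ on a vorticity of size $\Omega$ and bounded kinetic energy.

\begin{proposition}\label{prop:average}
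For every $S>0$, the solution of \eqref{eq:K} satisfies
\[
\int_{I_S}\Big|\int K\omega\,dx\Big|\,dt\lesssim\ell^{1/2}\Omega^{1-c/2}.
\]
\end{proposition}

\textsc{Proof of Proposition \ref{prop:average}:} By \eqref{eq:energy}, $\|P_{\leq1}\omega\|_\infty\lesssim1$ and $\|P_N\omega\|_2\lesssim N$. Also $\|P_N\omega\|_\infty\lesssim\Omega$. Write $\int KP_N\omega=\int Q_NK\,P_N\omega$. We estimate $Q_NK$ either in $L^1$, by \eqref{eq:k3}, or in $L^2$. Lemma \ref{lem:nash} gives
\[
\int_{I_S}\Big|\int KP_N\omega\Big|\,dt\lesssim S^{1/2}N^{-c/2}\min\{\ell^{1/2}\Omega,\ NS^{-1/c}\}.
\]
Now sum over $N$, using the second entry for $N\leq\Omega S^{1/c}$ and the first otherwise. \qed

\begin{corollary}\label{cor:w}
If $a+b>2$, then
\[
\|w\|_\infty\lesssim\ell^{3/2}\Omega^{1-b/2}\qquad\text{and}\qquad\|w\|_\infty\lesssim\Omega^{1-\chi},\quad\chi=\frac{2b}{4-a+b}.
\]
\end{corollary}

\textsc{Proof of Corollary \ref{cor:w}:} Apply \eqref{eq:rep} to $e^{4\kappa t}w$, with $(c,\mu)=(b,\gamma)$ and $t_1=0$. For any $S_0>0$,
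\[
|w(x_0,t_0)|\lesssim1+\Omega S_0+\sum_{j\geq0}\int_{I_{2^jS_0}}\Big|\int K\omega\Big|\,dt .
\]
If $S_0=\Omega^{-b/2}$, only $O(\ell)$ of these intervals are nonempty. Proposition \ref{prop:average} then gives the first bound.

For the second, put $\sigma=(a+b)/2\in(1,2)$. The block $P_{\leq1}\omega$ contributes $O(1)$ to the whole sum. By the dissipation in \eqref{eq:energy}, combined with Bernstein's inequality or with Lemma \ref{lem:nash},
\[
\int_{I_S}\Big|\int KP_N\omega\Big|\,dt\lesssim\min\{S^{1/2}N^{2-a/2},\ S^{-1/b}N^{1-\sigma}\}.
\]
Splitting at $N=S^{-1/b}$ shows that the sum over $N$ is $O(S^{(\sigma-2)/b})$. Thus $\|w\|_\infty\lesssim1+\Omega S_0+S_0^{(\sigma-2)/b}$, and we choose $S_0=\Omega^{-\chi}$. \qed

\section{\textbf{Proof of Proposition \ref{prop:main}}}

Let $\eps\in(0,a/2)$ be a small number, to be fixed at the end, and put
\[
\tau=\Omega^{\eps-a/2},\qquad\lambda=\Omega^{1/b}.
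\]
In this section $K$ is the dual density associated with $(a,\nu)$ at an arbitrary point $(x_0,t_0)$, and $E=D_a[\sqrt K]$.

If $t_0\geq2\tau$, Proposition \ref{prop:average} provides $t_1\in I_\tau$ with
\[
\Big|\int K(t_1)\omega(t_1)\Big|\lesssim\ell^{1/2}\Omega^{1-\eps}.
\]
If $t_0<2\tau$ we take $t_1=0$, and the same bound holds trivially. The symbol $\iint$ will denote integration over $\R^2\times[t_1,t_0]$. Thus $\iint K\leq2\tau\le 2$ and $\iint E\lesssim\ell$.

Apply \eqref{eq:rep} to \eqref{eq:vort} and decompose $\Delta w$ in frequency. By \eqref{eq:energy} and \eqref{eq:poly}, the block $P_{\leq1}$ and the blocks with $N>\Omega^M$ contribute $O(1)$ in total. There remain $O(\ell)$ blocks, so
\begin{equation}\label{eq:red}
\begin{gathered}
|\omega(x_0,t_0)|\lesssim\ell^{1/2}\Omega^{1-\eps}+\ell\sup_{N\geq2}|J_N(w)|,\\
J_N(f):=\iint Q_NK\,\Delta P_Nf .
\end{gathered}
\end{equation}
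It suffices to bound $J_N(w)$ by a power of $\Omega$ smaller than one, uniformly in $N$, $x_0$ and $t_0$. We record that \eqref{eq:k3} implies
\begin{equation}\label{eq:L1}
\iint|Q_NK|\lesssim N^{-a/2}(\tau\ell)^{1/2}.
\end{equation}

\subsection{Splitting the microrotation}

Until Subsection \ref{ss:second} we assume \eqref{eq:H1}. With $n=\min\{a,b\}$ it reads $n>2-b^2/2$, and it implies $b>1$. Put
\[
W=\ell^{3/2}\Omega^{1-b/2}.
\]
Then $\|w\|_\infty\lesssim W$ by Corollary \ref{cor:w}, and
\begin{equation}\label{eq:gain}
W\lambda^{2-n}=\ell^{3/2}\Omega^{1-\delta_1},\qquad\delta_1=\frac b2-\frac{2-n}{b}>0 .
\end{equation}

The source $\omega$ in the equation for $w$ is too rough at scales below $1/\lambda$. To isolate its effect we write $w=v+z$, where
\begin{align*}
\T z+\gamma\Lambda^bz+\Omega z&=2\kappa\omega,&z(0)&=0,\\
\T v+\gamma\Lambda^bv+4\kappa v&=(\Omega-4\kappa)z,&v(0)&=w_0.
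\end{align*}

\begin{lemma}\label{lem:split}
Let $\theta=\max\{0,\,2-b-a/2\}$. For every fixed $0<s<1$,
\begin{gather}
\|z\|_\infty+\lambda^{-1}\|\nabla z\|_\infty\lesssim1,\label{eq:z1}\\
\|v\|_\infty+\lambda^{-1}\|\nabla v\|_\infty+\lambda^{-1-s}\|\nabla v\|_{C^s}\lesssim W,\label{eq:v}\\
\|z\|_{C^{2-a/2}}\lesssim\lambda^{2-a/2}+\Omega^{1+\theta/a}.\label{eq:z2}
\end{gather}
\end{lemma}

\textsc{Proof of Lemma \ref{lem:split}:} The maximum principle gives $\|z\|_\infty\lesssim1$, and hence $\|v\|_\infty\lesssim W$. Differentiate the equation for $z$ and apply Lemma \ref{lem:holder}. The stretching term is bounded by $\Omega|\nabla z|$, and $\Omega=\lambda^b$. Therefore
\begin{equation}\label{eq:zs}
\|\nabla z\|_{C^s}\lesssim\lambda^s\|\nabla z\|_\infty+\sup_{N\geq\lambda}N^{1+s-b}\|P_N\omega\|_\infty .
\end{equation}
Take $s=b-1$ and use the interpolation inequality
\[
\|\nabla f\|_\infty^{1+s}\lesssim\|f\|_\infty^s\|\nabla f\|_{C^s}.
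\]
We obtain $\|\nabla z\|_\infty^b\lesssim\lambda^{b-1}\|\nabla z\|_\infty+\lambda^b$, which proves \eqref{eq:z1}.

The source in the equation for $v$ therefore has gradient $O(\Omega\lambda)$. Lemma \ref{lem:holder} gives $\|\nabla v\|_{C^s}\lesssim\lambda^s(\|\nabla v\|_\infty+\lambda)$, and the same interpolation proves \eqref{eq:v}.

Now take $s=1-a/2$ in \eqref{eq:zs}. If $\theta=0$, the supremum is $O(\lambda^{2-a/2})$ and \eqref{eq:z2} follows. If $\theta>0$, put $Y=\|\omega\|_{C^{a/2}}$ and $q=2\theta/a$. Note that $q<1$ because $a+b>2$. The supremum is then $O(\Omega^{1-q}Y^q)$. Lemma \ref{lem:holder} applied to \eqref{eq:vort} gives
\[
Y\lesssim\Omega^{3/2}+\|w\|_{C^{2-a/2}}\lesssim\Omega^{3/2}+W\lambda^{2-a/2}+\Omega^{1-q}Y^q .
\]
By \eqref{eq:gain} and $n-a/2\leq b/2$, we have $W\lambda^{2-a/2}\lesssim\Omega^{3/2}$. Hence $Y\lesssim\Omega^{3/2}$, and so $\Omega^{1-q}Y^q\lesssim\Omega^{1+\theta/a}$. \qed

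\subsection{The weighted dissipation}

Put
\[
G=D_b[v]+\lambda^{-2}D_b[\nabla v],\qquad B=\lambda^{|a-b|}.
\]
Splitting the integrals that define $G$ at $|h|=1/\lambda$, and using \eqref{eq:v} with $s>b/2$, we find
\begin{equation}\label{eq:Gsup}
\|G\|_\infty\lesssim\lambda^bW^2 .
\end{equation}

\begin{proposition}\label{prop:weighted}
We have $\iint KG\lesssim\ell\,\Omega^{\eps}BW^2$.
\end{proposition}

\textsc{Proof of Proposition \ref{prop:weighted}:} Let $X=\iint KG$, which is finite, and let
\[
\mathcal R=W(\ell BX)^{1/2}+\ell BW^2 .
\]
We will use repeatedly that $\iint(KEG)^{1/2}\lesssim(\ell X)^{1/2}$.

The density $K$ may be rougher than $v$, so we also use a mollified weight. Let $\rho$ be the probability density proportional to $\langle h\rangle^{-4}$, and let $\bar K=\rho_\lambda*K$. By \eqref{eq:k2},
\begin{equation}\label{eq:KK}
|K-\bar K|\lesssim\lambda^{-a/2}(KE)^{1/2}+\lambda^{-a}E,\qquad\text{hence}\qquad K\lesssim\bar K+\lambda^{-a}E .
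\end{equation}
Moreover, $|h||\nabla\rho(h)|\lesssim\rho(h)$, and so \eqref{eq:K} gives
\begin{equation}\label{eq:TK}
\begin{split}
|\T\bar K-\nu\Lambda^a\bar K|&=\Big|\int\nabla\rho_\lambda(x-y)\cdot\big(u(x)-u(y)\big)K(y)\,dy\Big|\\
&\lesssim\Omega\bar K .
\end{split}
\end{equation}

\emph{Step 1: cross terms.} We claim that, for $f\in\{v,\lambda^{-1}\nabla v\}$ and $c\in\{a,b\}$,
\begin{equation}\label{eq:cross}
\Big|\iint|f|^2\Lambda^c\bar K\Big|+\Big|\iint v^2\Lambda^aK\Big|+\Big|\iint(K-\bar K)\,v\,\Lambda^bv\Big|\lesssim\mathcal R .
\end{equation}
The kernel $j=\Lambda^c\rho_\lambda$ is even, has mean zero, and satisfies $|j(h)|\lesssim\lambda^{2+c}\langle\lambda h\rangle^{-2-c}$. In particular,
\[
\int|f|^2\Lambda^c\bar K\,dx=-\frac12\int\!\!\int j(h)\,\delta_hK\,\delta_h(|f|^2)\,dh\,dx .
\]
The region $|h|>1$ contributes $O(W^2)$. Let $m=\max\{a,b\}$. For $|h|\leq1$ we have $|j(h)|\lesssim\lambda^{m-d}|h|^{-2-d}$ whenever $0\leq d\leq m$. Taking $d=(a+b)/2$ and $d=a$ gives
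\[
|j(h)|\lesssim B^{1/2}|h|^{-2-(a+b)/2},\qquad|j(h)|\lesssim B|h|^{-2-a}.
\]
By \eqref{eq:v} we also have $|\delta_h(|f|^2)|\lesssim W|\delta_hf|\lesssim W^2$. Use the first bound for $j$ with the first term of \eqref{eq:sqrt}, and the second bound with the second term. Since $D_b[f]\le G$, this gives
\begin{equation}\label{eq:typ}
\int_{|h|\leq1}|j|\,|\delta_hK|\,|\delta_h(|f|^2)|\,dh\lesssim W(BKEG)^{1/2}+BW^2E .
\end{equation}
The space-time integral of the right hand side is $O(\mathcal R)$.

The second term of \eqref{eq:cross} has the same form, with a multiple of $|h|^{-2-a}$ in place of $j$. For this kernel \eqref{eq:typ} follows from \eqref{eq:sqrt} and from \eqref{eq:l3} with $r=1/\lambda$.

For the third term, \eqref{eq:l2} and \eqref{eq:Gsup} give $|\Lambda^bv|\lesssim\lambda^{b/2}G^{1/2}\lesssim\lambda^bW$. By \eqref{eq:KK}, its integrand is again bounded by the right hand side of \eqref{eq:typ}. The claim is proved.

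\emph{Step 2: the dissipation of $v$.} Here we use the exact weight $K$, so that the drift cancels:
\[
\frac{d}{dt}\int Kv^2=\nu\int v^2\Lambda^aK-2\gamma\int Kv\Lambda^bv+O(\Omega W+W^2).
\]
By \eqref{eq:CC},
\[
2\int Kv\Lambda^bv=\int\bar KD_b[v]+\int v^2\Lambda^b\bar K+2\int(K-\bar K)v\Lambda^bv .
\]
Integrating in time and applying \eqref{eq:cross}, we get
\begin{equation}\label{eq:D0}
\iint\bar KD_b[v]\lesssim\mathcal R+\tau\Omega W .
\end{equation}

\emph{Step 3: the dissipation of $\nabla v$.} By \eqref{eq:CC} and \eqref{eq:z1}, the field $g=\lambda^{-1}\nabla v$ satisfies
\[
(\T+\gamma\Lambda^b)|g|^2+\gamma D_b[g]\leq C\Omega(|g|^2+1).
\]
Multiply by $\bar K$ and integrate. Using \eqref{eq:TK}, \eqref{eq:cross} and $|g|\lesssim W$, we find
\[
\iint\bar KD_b[g]\lesssim\mathcal R+\tau\Omega+\Omega\iint\bar K|g|^2 .
\]
For $0<\eta\leq1$, the lower bound \eqref{eq:l1} with $r=\eta/\lambda$ reads
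\[
\Omega|g|^2\lesssim\eta^bD_b[g]+\eta^{b-2}D_b[v].
\]
Fix $\eta$ small enough to absorb the first term. Together with \eqref{eq:D0}, this shows that
\[
\iint\bar KG\lesssim\mathcal R+\tau\Omega W.
\]

\emph{Step 4: conclusion.} By \eqref{eq:KK} and \eqref{eq:Gsup},
\[
X\lesssim\iint\bar KG+\ell\lambda^{b-a}W^2\lesssim\mathcal R+\tau\Omega W .
\]
Young's inequality gives $X\lesssim\ell BW^2+\tau\Omega W$. Finally, $(b-a)/2\leq|a-b|/b$, so that $\tau\Omega=\Omega^{\eps+1-a/2}\leq\Omega^\eps BW$. \qed

\subsection{End of the proof under \eqref{eq:H1}}

We estimate $J_N(v)$ and $J_N(z)$ separately. Applying \eqref{eq:k1} to $v$ and to $\nabla v$ gives
\[
|\Delta P_Nv|\lesssim N^{1-b/2}\min\{N,\lambda\}\,G^{1/2}.
\]
Since $1<(a+b)/2<2$, it follows that
\[
N^{-a/2}|\Delta P_Nv|\lesssim\lambda^{2-(a+b)/2}G^{1/2}
\]
for all $N$. By \eqref{eq:v} with $s=1-a/2$, we also have
\[
N^{-a}\|\Delta P_Nv\|_\infty\lesssim\lambda^{2-a}W .
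\]
Now bound $|Q_NK|$ by \eqref{eq:k2}, and use Proposition \ref{prop:weighted}:
\begin{align*}
|J_N(v)|&\lesssim\lambda^{2-(a+b)/2}\Big(\ell\iint KG\Big)^{1/2}+\ell\lambda^{2-a}W\\
&\lesssim\ell\,\Omega^{\eps/2}\lambda^{2-n}W=\ell^{5/2}\Omega^{1-\delta_1+\eps/2}.
\end{align*}

For $z$, the estimates \eqref{eq:L1} and \eqref{eq:z2} suffice:
\[
|J_N(z)|\lesssim\ell^{1/2}\Omega^{\eps/2-a/4}\big(\Omega^{(2-a/2)/b}+\Omega^{1+\theta/a}\big).
\]
At $\eps=0$, the two exponents of $\Omega$ are smaller than one exactly when
\[
a(2+b)>4(2-b)\qquad\text{and}\qquad a(2+a)>4(2-b).
\]
Both inequalities follow from $a>(2-b)(2+b)/2$, which is part of \eqref{eq:H1}. Indeed, $(2+b)^2>8$ because $b>1$, and $(2+a)(2+b)>8$ because $a+b>2$.

Choosing $\eps$ small enough in \eqref{eq:red} proves Proposition \ref{prop:main} under \eqref{eq:H1}.

\subsection{End of the proof under \eqref{eq:H2}}\label{ss:second}

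Now $a\geq4/3$, and the hypothesis reads
\[
\chi>\frac{2-a}{b},\qquad\chi>\frac{(2-a)(4+a)}{4a}.
\]
Put $W_1=\Omega^{1-\chi}$ and $L=\Omega^{1/a}$. Corollary \ref{cor:w}, Lemma \ref{lem:holder} with $s=2-a$, and $a+b>2$ give
\[
\|w\|_\infty\lesssim W_1,\qquad\|w\|_{C^{2-a}}\lesssim\lambda^{2-a}W_1 .
\]
For $N\leq L$, \eqref{eq:L1} yields $|J_N(w)|\lesssim W_1L^{2-a/2}(\tau\ell)^{1/2}$.

For $N>L$, note that \eqref{eq:comm} and \eqref{eq:k3} imply
\[
\|[Q_N,u\cdot\nabla]K\|_1\lesssim\Omega N^{-a/2}\|E\|_1^{1/2}.
\]
Apply Lemma \ref{lem:decay} to $Q_NK$, with $p=1$ and time reversed, and integrate in time:
\[
\iint|Q_NK|\lesssim N^{-a}+\Omega N^{-3a/2}(\tau\ell)^{1/2}.
\]
Since $a\geq4/3$, we have $\Omega N^{2-3a/2}\leq L^{2-a/2}$. Hence, for all $N$,
\begin{align*}
|J_N(w)|&\lesssim W_1\big(\lambda^{2-a}+L^{2-a/2}(\tau\ell)^{1/2}\big)\\
&=\Omega^{1-\chi}\Big(\Omega^{\frac{2-a}{b}}+\ell^{1/2}\Omega^{\frac{(2-a)(4+a)}{4a}+\frac\eps2}\Big).
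\end{align*}
For small $\eps$ both total exponents are smaller than one. In view of \eqref{eq:red}, this completes the proof of Proposition \ref{prop:main}. \qed

\section{\textbf{Appendix}}

In this section we only assume $a+b>2$.

\subsection{Energy, local existence and uniqueness}

Since $(a+b)/2>1$, there is a constant $C$ such that, for all $\xi$,
\begin{equation}\label{eq:lin}
4\kappa|\xi||\hat u||\hat w|\leq\tfrac12\big(\nu|\xi|^a|\hat u|^2+\gamma|\xi|^b|\hat w|^2\big)+C\big(|\hat u|^2+|\hat w|^2\big).
\end{equation}
So in every $L^2$ based estimate the linear coupling is absorbed by half of the dissipation, up to a term of order zero. At the $L^2$ level this gives \eqref{eq:energy}.

For $r>2$, \eqref{eq:lin} and the commutator estimate of Kato and Ponce \cite{KP} give, for some $c'>0$,
\begin{multline*}
\frac{d}{dt}\|(u,w)\|_{H^r}^2+c'\big(\|u\|_{H^{r+a/2}}^2+\|w\|_{H^{r+b/2}}^2\big)\\
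\leq C\big(1+\|\nabla(u,w)\|_\infty\big)\|(u,w)\|_{H^r}^2 .
\end{multline*}
The standard energy method \cite[Chapter 3]{MB} then yields a maximal solution in $C([0,T^*);H^r)$. Its $H^r$ norm is unbounded if $T^*<\infty$. Uniqueness follows from the $L^2$ estimate for the difference of two solutions, since both are Lipschitz.

The displayed inequality gains $\min\{a,b\}/2$ derivatives at almost every time, and it propagates each higher norm while the solution is Lipschitz. Hence the solution belongs to every $H^k$ for $0<t<T^*$. After shifting the initial time, we are in the setting of Proposition \ref{prop:main}.

\subsection{Conditional global existence}

We show that, for every large integer $k$, there is $M_k$ such that
\begin{equation}\label{eq:Hk}
\sup_{t\le T}\|(u,w)\|_{H^k}\lesssim\Omega^{M_k}.
\end{equation}
This contains \eqref{eq:poly}.

Let $U=\|\Lambda^ku\|_2$ and $V=\|\Lambda^kw\|_2$. The maximum principle gives $\|w\|_\infty\lesssim\Omega$. The Gagliardo--Nirenberg inequality then gives $\|\nabla w(t)\|_\infty\lesssim\Omega V^{1/(k-1)}$. Interpolation with \eqref{eq:energy} gives
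\[
\|\Lambda^{k+a/2}u\|_2^2\gtrsim U^{2+a/k},\qquad\|\Lambda^{k+b/2}w\|_2^2\gtrsim V^{2+b/k}.
\]
We combine these with \eqref{eq:lin} and the commutator bound
\[
\|[\nabla^k,u\cdot\nabla]f\|_2\lesssim\|\nabla u\|_\infty\|\nabla^kf\|_2+\|\nabla f\|_\infty\|\nabla^ku\|_2 .
\]
For some $c'>0$ we obtain
\[
\frac{d}{dt}(U^2+V^2)+c'\big(U^{2+a/k}+V^{2+b/k}\big)\lesssim\Omega\big(U^2+V^2+UV^{k/(k-1)}\big).
\]
For large $k$,
\[
\frac1{2+a/k}+\frac{k/(k-1)}{2+b/k}=1-\frac{a+b-2}{4k}+O(k^{-2})<1 .
\]
Young's inequality therefore absorbs the right hand side, up to a fixed power of $\Omega$. This proves \eqref{eq:Hk}.

\medskip
\textsc{Proof of Theorems \ref{thm:main} and \ref{thm:second}:} Suppose that $T^*<\infty$. The logarithmic inequality of Beale, Kato and Majda (see \cite[Chapter 3]{MB}) can be written as
\[
\|\nabla u\|_\infty\lesssim1+\|u\|_2+\|\omega\|_\infty\log(e+\|u\|_{H^3}).
\]
With \eqref{eq:energy}, \eqref{eq:poly} and Proposition \ref{prop:main}, it gives $\Omega\lesssim\Omega^{1-\delta}\log\Omega$. Thus $\Omega$ is bounded independently of $T<T^*$. By \eqref{eq:Hk} all Sobolev norms stay bounded up to $T^*$, which contradicts maximality. \qed

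\end{document}
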